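\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,booktabs}
\usepackage{hyperref}

\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximal Cliques in Scale-Free Random Graphs\\ via Isolated Non-Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Bl\"asius, Katzmann, and Stegehuis showed that (geometric)
  inhomogeneous random graphs with power-law exponent $\tau \in (2,3)$
  have super-polynomially many maximal cliques. We give one short proof
  of all their lower bounds for these models: on the torus and on the
  square, at zero and at positive temperature, and without geometry.
  We look at the vertices in a narrow window of weights and show that
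  most non-edges among them meet no other such non-edge. The only tools
  are the inequalities of Markov and Chebyshev. The proof yields
  $\exp(n^{(3-\tau)/4-o(1)})$ maximal cliques with high probability in
  every case, and $\exp(n^{(3-\tau)/3-o(1)})$ in the geometric models
  with positive temperature. Without geometry, we show that the exponent
  $(3-\tau)/4$ is optimal.
\end{abstract}

\section{Introduction}

Real-world networks tend to be sparse, to have heavy-tailed degrees, and
to contain many triangles. The inhomogeneous random graph
(IRG)~\cite{CL} reproduces the first two features by giving its vertices
power-law weights. The geometric inhomogeneous random graph
(GIRG)~\cite{BKL} also gives them positions, which accounts for the third.

Listing the maximal cliques of such networks is usually fast in practice,
so one might expect the models to have few of them. The main result of
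Bl\"asius, Katzmann, and Stegehuis~\cite{BKS} says that this fails
asymptotically: both models have super-polynomially many maximal cliques.
It consists of the five bounds in Table~\ref{tab:results}, each with its
own proof. For GIRGs, these proofs arrange boxes or circular segments so
that one vertex from each region forms a \emph{co-matching}, the
complement of a perfect matching. A Chernoff bound and a union bound show
that all regions are occupied, and positive temperatures need a further
argument. For IRGs, the proof estimates the expected number of maximal
cliques of a carefully tuned size.

In this paper, we show that the co-matching does not have to be arranged.
If a set of vertices spans few enough non-edges, then most of them are
disjoint from all the others, and these form a co-matching by themselves
(Section~\ref{sec:isolated}). We apply this to GIRGs in
Section~\ref{sec:GIRG} and to IRGs in Section~\ref{sec:IRG}. The outcome
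is as follows.
\begin{itemize}
\item All five bounds follow from one calculation
  (Lemma~\ref{lem:window}). The geometry enters only through the
  probability that two random positions are almost as far apart as
  possible. For the torus this takes two lines, and for the IRG it is
  trivial.
\item The calculation improves the exponent for the square and for
  positive temperatures. For the IRG, it gives a bound that holds with
  high probability instead of in expectation.
\item For the IRG, we add an upper bound with the same exponent. It is
  not used for the lower bounds.
\end{itemize}

\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{lllll}
    \toprule
    Model & Exponent $E$ & In \cite{BKS} & Exponent $k$ & Here \\
    \midrule
    Torus, $T=0$ & $n^{\frac{3-\tau}{4}-\varepsilon}$ & Thm.~3.5, Cor.~3.6
      & $o(n^{\frac{3-\tau}{4}})$ & Thm.~\ref{thm:torus} \\
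    Torus, $T>0$ & $n^{\frac{3-\tau}{5}}(\varepsilon\log n)^{-1/2}$ & Thm.~3.8, Cor.~3.9
      & $o(n^{\frac{3-\tau}{3}})$ & Thm.~\ref{thm:torus} \\
    Square, $T=0$ & $n^{\frac{3-\tau}{10}-\varepsilon}$ & Thm.~3.7
      & $o(n^{\frac{3-\tau}{4}})$ & Thm.~\ref{thm:square} \\
    Square, $T>0$ & $n^{\frac{3-\tau}{10}-\varepsilon}$ & Table~1, Thm.~3.10
      & $o(n^{\frac{3-\tau}{3}})$ & Thm.~\ref{thm:square} \\
    IRG & $n^{\frac{3-\tau}{4}-\varepsilon}\log n$ & Thm.~4.1
      & $o(n^{\frac{3-\tau}{4}})$ & Thm.~\ref{thm:irg} \\
    \bottomrule
  \end{tabular}
  \caption{The lower bounds of~\cite{BKS} have the form $b^E$ for an
    arbitrary constant $b$, and the one for the IRG concerns the
    expectation. Ours are $2^k$ with high probability, for every $k$ in
    the given range. Numbers refer to the arXiv version of~\cite{BKS}.
    Its Theorem~3.10 is stated with a smaller exponent than its Table~1;
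    we list the larger one.}
  \label{tab:results}
\end{table}

\paragraph{Discussion and Related Work.}

The closest work is~\cite{BKS}, from which we take the use of
co-matchings and of a narrow window of weights of order $\sqrt n$. The
same paper treats the Erd\H{o}s--R\'enyi graph $G(n,1-c/n)$ by finding an
induced matching in its sparse complement. Our proof can be read as
carrying that idea over to the scale-free models. It does so with the
standard deletion and second moment methods~\cite{AS}. For the square we
also use the classical chordal metric of the Riemann sphere.

Before~\cite{BKS}, Yamaji~\cite{Yamaji} used co-matchings, again built
from explicit regions, to count maximal cliques in Euclidean and
hyperbolic random geometric graphs. Much finer results are available for
$G(n,p)$, on induced matchings~\cite{CDKS} and, for constant $p$, on the
number of maximal cliques~\cite{Bodini}. We are not aware of an earlier
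unified or shorter proof of the bounds in Table~\ref{tab:results}. The
results of~\cite{BKS} on Erd\H{o}s--R\'enyi graphs and on maximal cliques
of constant size are not the subject of this paper.

\paragraph{Notation and setting.}
All graphs have $n$ vertices. The model parameters are fixed as
$n\to\infty$, and implicit constants may depend on them. As
in~\cite{BKS}, \emph{with high probability} (w.h.p.) means with
probability tending to~$1$. We write $k=k(n)$ for a positive integer and
put
\[
  m = n^{(3-\tau)/2}.
\]

\section{Isolated Non-Edges}
\label{sec:isolated}

We start with the folklore reason for looking at co-matchings.

\begin{lemma}
  \label{lem:cliques}
  A graph with an induced co-matching on $2k$ vertices has at least
  $2^k$ maximal cliques.
\end{lemma}
\begin{proof}
  Picking one endpoint of each of the $k$ non-edges gives a clique. The
  union of two of these $2^k$ cliques contains a non-edge, so they extend
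  to different maximal cliques.
\end{proof}

Now consider a random graph in which the vertices draw independent,
identically distributed \emph{types}. Given the types, the pairs are
connected independently, each with a probability that depends only on its
two types. Let $S$ be the set of vertices whose type lies in some
prescribed set. We call a pair of vertices \emph{marked} if it is a
non-edge with both endpoints in $S$.

\begin{lemma}
  \label{lem:isolated}
  Suppose that a pair $uv$ is marked with probability $a$, and with
  conditional probability at most $\bar a$ given any type of $u$. If
  $n\bar a \to 0$ and $\lambda = \binom n2 a \to \infty$, then w.h.p.\
  there is an induced co-matching on at least $\lambda$ vertices.
\end{lemma}
\begin{proof}
  Let $Z$ count the marked pairs, so that $\Exp{Z}=\lambda$. Let $Z'$
  count the ordered pairs of distinct marked pairs that share a vertex.
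  Given the types of $u$ and $v$ and whether they are adjacent, each of
  the $2(n-2)$ other pairs containing $u$ or $v$ is marked with
  probability at most $\bar a$. Hence
  $\Exp{Z'} \le 2n\bar a\lambda \in o(\lambda)$. Disjoint pairs are
  marked independently, so
  $\operatorname{Var}(Z) \le \Exp{Z}+\Exp{Z'} \in O(\lambda)$.

  By Chebyshev's and Markov's inequalities, w.h.p.\ $Z \ge 3\lambda/4$
  and $Z' \le \lambda/4$. Then at least $Z-Z' \ge \lambda/2$ marked pairs
  meet no other marked pair. Their endpoints induce a co-matching, since
  any further non-edge among them would be marked.
\end{proof}

\section{Geometric Inhomogeneous Random Graphs (GIRG)}
\label{sec:GIRG}

Fix $\tau\in(2,3)$, $\mu>0$, and a temperature $T\ge0$. Each vertex $v$
draws a weight $w_v$ with density $(\tau-1)w^{-\tau}$ on $[1,\infty)$ and
a uniform position $x_v$ in a ground space, all independently. Given
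these, the pairs $uv$ are connected independently with probability
\begin{equation}
  \label{eq:model}
  p_{uv} =
  \begin{cases}
    \min\{r_{uv}^{1/T},1\} & \text{if } T>0,\\
    \mathbf 1_{\{r_{uv}\ge1\}} & \text{if } T=0,
  \end{cases}
  \qquad\text{where}\qquad
  r_{uv} = \frac{w_uw_v}{\mu n\, D(x_u,x_v)}.
\end{equation}
On the \emph{torus} $\mathbb R^d/\mathbb Z^d$ we take
$D(x,y)=\|x-y\|_\infty^d$, and on the \emph{square} $[0,1]^2$ we take
$D(x,y)=\|x-y\|_2^2$. We first work with a general symmetric function $D$
(Section~\ref{sec:window}) and then insert these two
(Sections~\ref{sec:torus} and~\ref{sec:square}).

\subsection{The Weight Window}
\label{sec:window}

To see how $S$ should be chosen, think of the torus with $T=0$. The
vertices of weight at least $2^{-d/2}\sqrt{\mu n}$ form a clique. Let $S$
consist of the vertices that miss this value by a fraction between
$\delta$ and $2\delta$. There are about $\delta m$ of them, and two of
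them are non-adjacent only if their distance is almost maximal, which has
probability about $\delta$. So a vertex of $S$ lies in about $\delta^2m$
marked pairs, and there are about $\delta^3m^2$ marked pairs overall. For
$\delta$ slightly below $m^{-1/2}$, the first number is small and the
second is almost $m^{1/2}$.

The following lemma makes this precise. It lets the window depend on the
position through a function $f$, which will be constant except on the
square.

\begin{lemma}
  \label{lem:window}
  Let $D(x,y)=f(x)f(y)\rho(x,y)$, where $f$ lies between two positive
  constants and $0\le\rho\le1$. Let $\alpha\ge0$ be such that, for
  independent uniform positions $X,Y$ and $t\to0$,
  \begin{equation}
    \label{eq:far}
    \sup_x \Prob{\rho(x,Y)\ge1-t} \in O(t^\alpha)
    \qquad\text{and}\qquad
    \Prob{\rho(X,Y)\ge1-t} \in \Omega(t^\alpha).
  \end{equation}
  Put $\beta=\alpha$ if $T=0$ and $\beta=\alpha+1$ if $T>0$. Then, for
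  every $k\in o(m^{\beta/(\beta+1)})$, the graph defined
  by~\eqref{eq:model} w.h.p.\ has an induced co-matching on $2k$ vertices.
\end{lemma}
\begin{proof}
  We apply Lemma~\ref{lem:isolated} with the types $(w_v,x_v)$. For a
  $\delta\in o(1)$ chosen below, let
  \[
    s_v=\frac{w_v}{f(x_v)\sqrt{\mu n}}
    \qquad\text{and}\qquad
    S=\{v : 1-2\delta\le s_v\le1-\delta\}.
  \]
  Given $x_v$, this asks $w_v$ to lie in an interval of length
  $\Theta(\delta\sqrt n)$ on which its density is $\Theta(n^{-\tau/2})$.
  So $v\in S$ with probability $\Theta(\delta m/n)$, uniformly in $x_v$.

  For $u,v\in S$ and $\rho=\rho(x_u,x_v)$, we have $r_{uv}=s_us_v/\rho$
  and $1-4\delta\le s_us_v\le(1-\delta)^2$. This has two consequences.
  \begin{itemize}
  \item A non-edge requires $r_{uv}<1$ and thus $\rho\ge1-4\delta$.
    Moreover, $r_{uv}\ge1-4\delta$, so for $T>0$ a non-edge has
    probability at most $1-(1-4\delta)^{1/T}\in O(\delta)$.
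  \item If $\rho\ge1-\delta$, then $r_{uv}\le1-\delta$. In this case a
    non-edge is certain for $T=0$, and has probability at least
    $1-(1-\delta)^{1/T}\in\Omega(\delta)$ for $T>0$.
  \end{itemize}
  Reveal first the positions, then the weights, and then the edge. The
  positions contribute a factor $\delta^\alpha$ by~\eqref{eq:far}, and
  the edge contributes $\delta^{\beta-\alpha}$. The first consequence
  thus lets us take $\bar a\in O(\delta^\beta\cdot\delta m/n)$, and the
  second gives $a\in\Omega(\delta^\beta\cdot(\delta m/n)^2)$. That is,
  \[
    n\bar a\in O(m\delta^{\beta+1})
    \qquad\text{and}\qquad
    \lambda\in\Omega(m^2\delta^{\beta+2}).
  \]
  Write $k=\eta^{\beta+3}m^{\beta/(\beta+1)}$, so that $\eta\to0$, and
  choose $\delta=\eta\, m^{-1/(\beta+1)}$. Then
  $n\bar a\in O(\eta^{\beta+1})$ and $\lambda\in\Omega(k/\eta)$. Hence
  Lemma~\ref{lem:isolated} applies, and $\lambda\ge2k$ for large $n$.
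\end{proof}

\subsection{GIRG on the Torus}
\label{sec:torus}

\begin{theorem}
  \label{thm:torus}
  Let $k\in o(n^{(3-\tau)/4})$ if $T=0$, and $k\in o(n^{(3-\tau)/3})$ if
  $T>0$. A GIRG on the $d$-dimensional torus w.h.p.\ has an induced
  co-matching on $2k$ vertices.
\end{theorem}
\begin{proof}
  Take $f=2^{-d/2}$. Then $\rho(x,y)=(2\|x-y\|_\infty)^d$ is the volume
  of the ball around $x$ with radius $\|x-y\|_\infty$, so $\rho(x,Y)$ is
  uniform on $[0,1]$. Lemma~\ref{lem:window} applies with $\alpha=1$.
\end{proof}

\subsection{GIRG on the Square}
\label{sec:square}

On the square, only points near the corners are almost as far apart as
possible, so a constant $f$ is of no use. We choose $f$ such that
$\sqrt\rho$ becomes the chordal metric of the Riemann sphere, in which
every point $z$ has the antipode $-1/\bar z$.

\begin{theorem}
  \label{thm:square}
  Theorem~\ref{thm:torus} also holds for a GIRG on the square.
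\end{theorem}
\begin{proof}
  Rescale the square to $Q=[-2,2]^2\subset\mathbb C$, so that
  $D(z,z')=|z-z'|^2/16$. Take $f(z)=(1+|z|^2)/4$, which lies in
  $[1/4,9/4]$. The identity
  $|z-z'|^2+|1+\bar zz'|^2=(1+|z|^2)(1+|z'|^2)$ shows that
  \[
    1-\rho(z,z')=\frac{|1+\bar zz'|^2}{(1+|z|^2)(1+|z'|^2)},
  \]
  where the denominator lies in $[1,81]$. In particular, $\rho\le1$.

  If $1-\rho\le t$, then $|1+\bar zz'|\le9\sqrt t$. For small $t$ this
  forces $|z||z'|\ge1/2$, and thus $|z|\ge1/6$. So $z'$ lies in the disk
  of radius $54\sqrt t$ around $-1/\bar z$, which has area $O(t)$.
  Conversely, the annulus $1\le|z|\le2$ is contained in $Q$. For each $z$
  in it and $t\le1$, the disk of radius $\sqrt t/2$ around $-1/\bar z$ is
  contained in $Q$, and its points $z'$ satisfy
  $1-\rho\le|1+\bar zz'|^2\le t$. Hence Lemma~\ref{lem:window} applies
  with $\alpha=1$.
\end{proof}

Taking $k=\lceil n^{(3-\tau)/4}/\log n\rceil$ or
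$k=\lceil n^{(3-\tau)/3}/\log n\rceil$ and using Lemma~\ref{lem:cliques},
we obtain the following.

\begin{corollary}
  \label{cor:girg}
  Let $b>1$ and $\varepsilon>0$ be constants. W.h.p., a GIRG on the torus
  or on the square has at least $b^{n^{(3-\tau)/4-\varepsilon}}$ maximal
  cliques if $T=0$, and at least $b^{n^{(3-\tau)/3-\varepsilon}}$ if
  $T>0$.
\end{corollary}

This implies the first four bounds of Table~\ref{tab:results}. The
co-matchings of size $sE$, for any constant $s$, asserted
in~\cite[Theorems~3.5 and~3.8]{BKS} are special cases of
Theorem~\ref{thm:torus}.

\section{Inhomogeneous Random Graphs (IRG)}
\label{sec:IRG}

The IRG has the same weights, no positions, and connection probabilities
$\min\{w_uw_v/(\mu n),1\}$. This is the model~\eqref{eq:model} with $D=1$
and $T=1$, on any ground space.

\begin{theorem}
  \label{thm:irg}
  For every $k\in o(n^{(3-\tau)/4})$, an IRG w.h.p.\ has at least $2^k$
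  maximal cliques. In particular, for all constants $b>1$ and
  $\varepsilon>0$, the expected number of maximal cliques is in
  $\Omega(b^{n^{(3-\tau)/4-\varepsilon}\log n})$.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:window} with $f=\rho=1$ and $\alpha=0$, so that
  $\beta=1$, and then Lemma~\ref{lem:cliques}. With
  $k=\lceil n^{(3-\tau)/4}/\log n\rceil$, the expectation is at least
  $2^k/2$ for large $n$.
\end{proof}

This completes the proof of all bounds in Table~\ref{tab:results}.

\subsection{The Exponent is Optimal}

For the IRG, our argument loses nothing in the exponent. This settles,
for that model, the problem of finding close upper bounds
from~\cite[Section~6]{BKS}. We use the split at weight $\sqrt{\mu n}$ and
the factorization of the clique probability from~\cite{JLS}, which builds
on~\cite{BM}.

\begin{theorem}
  \label{thm:upper}
  An IRG has at most $\exp(O(n^{(3-\tau)/4}))$ maximal cliques, in
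  expectation and w.h.p.
\end{theorem}
\begin{proof}
  Call a vertex \emph{light} if its weight is at most $L=\sqrt{\mu n}$,
  and \emph{heavy} otherwise. The heavy vertices are pairwise adjacent.
  So a maximal clique consists of its light vertices and all their common
  heavy neighbors, and it suffices to count cliques of light vertices.
  At most $n^2$ of these have fewer than three vertices. A fixed set of
  $j\ge3$ vertices is a clique of light vertices with probability
  \[
    \left(\int_1^L \Big(\frac wL\Big)^{j-1}(\tau-1)w^{-\tau}\,\mathrm dw\right)^{j}
    \le\left(\frac{\tau-1}{j-\tau}\,L^{1-\tau}\right)^{j}
    \le\left(\frac{cm}{jn}\right)^{j}
  \]
  for a constant $c$, because $j-\tau\ge j(3-\tau)/3$. As
  $\binom nj\le n^j/j!$ and $j^j\ge j!$, the expected number of maximal
  cliques is at most
  $n^2+\sum_j(cm)^j/(j!)^2\le n^2+\exp(2\sqrt{cm})$. Markov's inequality
  gives the second claim.
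\end{proof}

\section{Conclusion and Discussion}

We have traced the super-polynomial bounds of~\cite{BKS} to a common
cause: just below the weight at which the vertices merge into a clique,
the non-edges are numerous but rarely meet. The models differ only in the
probability $\delta^\beta$ of a non-edge inside a window of width
$\delta$.

Although we used only Markov's and Chebyshev's inequalities, the error
probability is easily made small. Keep $S$, and apply
Lemma~\ref{lem:isolated} separately to $\lceil\log n\rceil$ fixed disjoint
sets of $\Theta(n/\log n)$ vertices. This costs a factor $O(\log^2n)$ in
$k$. The attempts are independent and each fails with probability $o(1)$,
so all of them fail with probability $n^{-\omega(1)}$.

We have not proved upper bounds for GIRGs. It would be interesting to know
whether the exponents in Corollary~\ref{cor:girg} are optimal, and whether
the answer depends on the dimension.

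\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\newblock \emph{The Probabilistic Method}.
\newblock Wiley, 4th edition, 2016. Chapters 3 and 4.

\bibitem{BM}
G.~Bianconi and M.~Marsili.
\newblock Emergence of large cliques in random scale-free networks.
\newblock \emph{Europhysics Letters}, 74(4):740--746, 2006.

\bibitem{BKS}
T.~Bl\"asius, M.~Katzmann, and C.~Stegehuis.
\newblock Maximal cliques in scale-free random graphs.
\newblock \emph{Network Science}, 12(4):366--391, 2024. arXiv:2309.02990.

\bibitem{Bodini}
O.~Bodini.
\newblock Maximal cliques in random graphs and hypergraphs: asymptotic
enumeration, oscillations, localisation, and concentration.
\newblock arXiv:2612.12778, 2026.

\bibitem{BKL}
K.~Bringmann, R.~Keusch, and J.~Lengler.
\newblock Geometric inhomogeneous random graphs.
\newblock \emph{Theoretical Computer Science}, 760:35--54, 2019.

\bibitem{CL}
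F.~Chung and L.~Lu.
\newblock The average distances in random graphs with given expected degrees.
\newblock \emph{Proceedings of the National Academy of Sciences},
99(25):15879--15882, 2002.

\bibitem{CDKS}
O.~Cooley, N.~Dragani\'c, M.~Kang, and B.~Sudakov.
\newblock Large induced matchings in random graphs.
\newblock arXiv:2004.03359, 2020.

\bibitem{JLS}
A.~J.~E.~M. Janssen, J.~S.~H. van Leeuwaarden, and S.~Shneer.
\newblock Counting cliques and cycles in scale-free inhomogeneous random graphs.
\newblock \emph{Journal of Statistical Physics}, 2019. arXiv:1812.04384.

\bibitem{Yamaji}
H.~Yamaji.
\newblock On the number of maximal cliques in two-dimensional random
geometric graphs: Euclidean and hyperbolic.
\newblock arXiv:2303.06301, 2023.

\end{thebibliography}

\end{document}
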